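\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assertion}[Theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the critical set of the resolvent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudospectrum, resolvent-critical point, circular curve}
\subjclass[2020]{15A18, 47A10, 14H50}

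\begin{abstract}
We consider the critical points, in the sense of nonsmooth analysis, of the
resolvent norm $\|(A-z)^{-1}\|$ of an $n\times n$ matrix $A$. Lewis and Pang
showed that there are finitely many critical values. We settle the finiteness
problem for the critical points. Their number is finite if $n\le 4$ or if the
eigenvalues of $A$ are simple, and it can be infinite for every $n\ge 5$.
We also determine which arcs and ovals in the non-singular part of a real
algebraic curve consist of critical points of some matrix. In particular, the
resolvent norm can be real analytic near a closed curve of local minima, and
such curves approximate every Jordan curve.
\end{abstract}
\maketitle

\section{Resolvent-critical points and circular curves}
\subsection{Introduction}
Let $A$ be a complex $n\times n$ matrix and let $\sigma(z)$ be the smallest
singular value of $A-z$. Off the spectrum we have
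$\sigma(z)=\|(A-z)^{-1}\|^{-1}$, and $\{\sigma<\eps\}$ is the
$\eps$-pseudospectrum of $A$ (\cite{TE}). Write $\ip xy=y^*x$. A point $a$
outside the spectrum is called \emph{resolvent-critical}, or simply
\emph{critical}, if there is a unit vector $v$ with
\begin{equation}\label{critical}
\|(A-a)v\|=\sigma(a),\qquad \ip{(A-a)v}{v}=0 .
\end{equation}
We denote the set of these points by $\Sigma(A)$. If the singular value
$\sigma(a)$ is simple, then $\sigma$ is real analytic near $a$ and
(\ref{critical}) says that its gradient vanishes. In general, it says that
$0$ belongs to the Clarke subdifferential.

Condition (\ref{critical}) appears in the work of Burke, Lewis and Overton
\cite{BLO}. Lewis and Pang \cite{LP} studied it as the obstruction to
Lipschitz dependence of the pseudospectrum on the matrix. It also holds where
two components of a pseudospectrum coalesce, and in this way it governs the
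distance to the nearest defective matrix (\cite{ABBO}). Lewis and Pang proved
that $\sigma(\Sigma(A))$ is finite, which left open whether $\Sigma(A)$ itself
is finite. G\"urb\"uzbalaban and Overton \cite{GO} proved their conjecture that
points attaining the pseudospectral abscissa or radius are not critical.
Matrices whose resolvent norm has a local minimum are given in \cite{CGJK}.
For an operator on a Hilbert space of infinite dimension, the resolvent norm
can even be constant on an open set (\cite{Sh}). For matrices, we know of no
earlier answer to the finiteness problem.

In this paper we show that $\Sigma(A)$ is finite for all $n\times n$ matrices
if and only if $n\le4$ (Theorems \ref{four} and \ref{five}). It is finite in
any size when the eigenvalues are simple (Corollary \ref{simple}). Our main
result, Theorem \ref{main}, gives a necessary and sufficient condition for a
non-singular algebraic arc or oval to lie in $\Sigma(A)$ for some $A$. When the
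condition holds, the smallest singular value can be made simple along the whole
curve. Thus finiteness fails for critical points in the classical sense too.

\subsection{Circular curves and admissibility}
A polynomial $Q(z,w)$ is \emph{Hermitian} if
$\overline{Q(z,w)}=Q(\bar w,\bar z)$. It then has the same degree $k$ in each
variable, and $Q(z,\bar z)$ is real valued. Let $\chi_Q(z)$ be the coefficient
of $w^k$ in $Q$. We say that $Q$ is \emph{fully circular} if $\deg\chi_Q=k$,
that is, if the closure of $\{Q=0\}$ in $\BP^1\times\BP^1$ does not contain
$(\infty,\infty)$.

By a \emph{regular algebraic curve} we mean a compact arc or a Jordan curve
$K\subset\BC$ for which there is an irreducible Hermitian polynomial $Q$ with
\[
Q(a,\bar a)=0,\qquad \frac{\partial Q}{\partial w}(a,\bar a)\ne0
\qquad(a\in K).
\]
Such a $Q$ is unique up to a real factor. By symmetry,
$\partial Q/\partial z$ does not vanish at these points either.

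\begin{Definition}
A regular algebraic curve $K$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $Q$ is fully circular and $\chi_Q$ has no zero on $K$, and
\item[(ii)] $Q(a,\bar b)\ne0$ for any two distinct points $a,b\in K$.
\end{enumerate}
\end{Definition}

\begin{Remark}
Pairs of points violating (ii) are a known obstruction in the theory of
Hermitian sums of squares (\cite{DP}). Note also that $\Sigma(A)$ differs from
the set of fault points of \cite{BL,BLP}, where the lowest singular values
cross. For $A=\diag(1,-1)$, the fault points fill the imaginary axis, while
$\Sigma(A)=\{0\}$.
\end{Remark}

\subsection{Examples}
Every circle is admissible. No segment and no arc of a non-circular conic is
admissible, because (i) fails. Suppose that $Q$ is irreducible and fully
circular, and that $a$ is a non-singular real point with $\chi_Q(a)\ne0$. Then
all sufficiently short arcs through $a$ are admissible, by the implicit function
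theorem. This applies at every point of the Cassini oval $|z^2-1|=2$, for which
$Q=(z^2-1)(w^2-1)-4$. The whole oval is not admissible, since $Q(a,-\bar a)=0$
on it.

\section{Isolatedness of the critical points}
\subsection{The level polynomial}
For a unit vector $v$ we have
\begin{equation}\label{expand}
\|(A-a-\zeta)v\|^2=\|(A-a)v\|^2-2\Re\bigl(\bar\zeta\ip{(A-a)v}{v}\bigr)+|\zeta|^2 .
\end{equation}
If $\|(A-a)v\|=\sigma(a)$, this function of $\zeta$ touches $\sigma(a+\zeta)^2$
from above at $\zeta=0$. So if $\sigma(a)$ is simple, the gradient of
$\sigma^2$ at $a$, viewed as a complex number, is $-2\ip{(A-a)v}v$.

\begin{Lemma}[\cite{LP}]\label{values}
The set $\Sigma(A)$ is semialgebraic and $\sigma$ is constant on each of its
finitely many connected components.
\end{Lemma}
\begin{proof}
The first claim follows from the Tarski--Seidenberg theorem (\cite{BCR}). Two
points of a component are joined by a semialgebraic path in $\Sigma(A)$. The
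path and the restriction of $\sigma^2$ to it are differentiable outside a finite
set, and there the derivative of $\sigma^2$ is zero by (\ref{critical}) and
(\ref{expand}).
\end{proof}

Fix $\eps>0$ and put
\[
M(z,w)=(A^*-w)(A-z)-\eps^2,\qquad P(z,w)=\det M(z,w).
\]
The level set $\{\sigma=\eps\}$ lies on the algebraic curve $P(z,\bar z)=0$
(compare \cite{BLP}). The polynomial $P$ has degree $n$ in each variable, and
its coefficient of $w^n$ is the characteristic polynomial $\chi(z)=\det(z-A)$.
We write $\Delta$ for the Laplacian.

\begin{Lemma}\label{laplace}
Let $a\in\Sigma(A)$ and $\eps=\sigma(a)$. Then $P(z,\bar z)$ and its gradient
vanish at $a$, and $\Delta P\le0$ at $a$. If $\sigma(a)$ is simple, then
$\Delta\sigma^2(a)<0$.
\end{Lemma}
\begin{proof}
The matrix $M(a,\bar a)$ is positive semidefinite. Let $c\ge1$ be the dimension
of its kernel.

Suppose that $c=1$. Take a unit vector $u$ with $\|(A-a)^{-1}u\|=1/\eps$. The
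function $\|(A-z)^{-1}u\|^2$ touches $\sigma^{-2}$ from below at $a$, so
\[
\Delta\sigma^{-2}(a)\ge4\|(A-a)^{-2}u\|^2>0 .
\]
As the gradient of $\sigma$ vanishes, $\Delta\sigma^2(a)<0$. Near $a$,
$P(z,\bar z)$ is the product of $\sigma^2-\eps^2$ and a positive smooth
function. This gives the claims about $P$.

Suppose that $c=2$. Up to $O(|\zeta|^3)$, the value of $P$ at $a+\zeta$ is a
positive constant times the determinant of the compression of
$\bar\zeta(A-a)+\zeta(A-a)^*$ to the kernel. In an orthonormal basis containing
the vector $v$ of (\ref{critical}), this Hermitian $2\times2$ matrix has a zero
diagonal entry. Hence its determinant is not positive. Finally, if $c\ge3$, then
$P=O(|\zeta|^3)$.
\end{proof}

\begin{Lemma}\label{square}
If $\Sigma(A)$ is infinite, it contains a regular algebraic curve. Let
$K\subset\Sigma(A)$ be any such curve, with polynomial $Q$, and let $\eps$ be
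the value of $\sigma$ on $K$. Then $Q^2$ divides $P$, $\chi_Q^2$ divides $\chi$,
and $K$ is admissible.
\end{Lemma}
\begin{proof}
An infinite semialgebraic set contains an analytic arc. By Lemma \ref{values},
$\sigma$ is constant on such an arc in $\Sigma(A)$, so an irreducible factor $Q$
of the corresponding $P$ vanishes on it. The polynomials $Q$ and
$\overline{Q(\bar w,\bar z)}$ have infinitely many common zeros. Thus a scalar
multiple of $Q$ is Hermitian. A subarc which avoids the finitely many singular
points is a regular algebraic curve.

Now take any $K$ and $Q$ as in the statement, and write $P=QS$. By
Lemma \ref{laplace}, $S\,\partial Q/\partial w$ vanishes at $(a,\bar a)$ for all
$a\in K$. Hence $Q$ divides $S$. Comparing leading coefficients in $w$, we see
that $\chi_Q^2$ divides $\chi$. In particular $\chi_Q$ has no zero on $K$. The
coefficient of $z^nw^n$ in $P$ is $1$, and it is the product of the
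corresponding top coefficients of $Q$ and $S$. So $Q$ is fully circular.

Suppose that $Q(a,\bar b)=0$ with $a,b\in K$. Take $v\ne0$ in the kernel of
$M(a,\bar b)$ and define $u$ by the first of the equations
\[
(A-a)v=\eps u,\qquad (A-b)^*u=\eps v .
\]
As $\sigma(a)=\sigma(b)=\eps$, they give $\|u\|\ge\|v\|\ge\|u\|$. Thus $v$
minimizes $\|(A-a)v\|/\|v\|$, which implies $(A-a)^*u=\eps v$. Therefore
$(\bar a-\bar b)u=0$ and $a=b$.
\end{proof}

\begin{Corollary}\label{simple}
If all eigenvalues of $A$ are algebraically simple, then $\Sigma(A)$ is finite.
\end{Corollary}

\subsection{Matrices of size at most four}
\begin{Theorem}\label{four}
If $n\le4$, then $\Sigma(A)$ is finite.
\end{Theorem}
\begin{proof}
Assume the contrary and take $K$ and $Q$ as in Lemma \ref{square}. After
scaling $A$ we have $\eps=1$. Normalize the top coefficient of $Q$ to be $1$.
Since $2k\le n$, we have $k=1$ or $k=2$. If $k=2$, then $P=Q^2$ and
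$\Delta P=2|\nabla Q|^2>0$ on $K$, which contradicts Lemma \ref{laplace}. Thus
$k=1$, and after a translation $Q=zw-s$ with $s>0$. Then $0$ is an eigenvalue
of $A$. Hence $\sigma(z)\le|z|$ and $s\ge1$.

\smallskip
Case 1. Assume that $s=1$. For $a\in K$, every $e\in\ker A$ satisfies
$\|(A-a)e\|=\|e\|$. So $M(a,\bar a)e=0$, which reads $A^*e=0$. It follows that
$A$ is an orthogonal direct sum $0\oplus A'$ with $A'$ invertible. The level
polynomial of $A'$ is not divisible by $Q$, because its leading coefficient in
$w$ is not divisible by $z$. Thus $\ker M(a,\bar a)=\ker A$ for all but finitely
many $a\in K$. A unit vector $v\in\ker A$ has $\ip{(A-a)v}v=-a\ne0$, a
contradiction.

\smallskip
Case 2. Assume that $s>1$. Put
\[
M(z)=M(z,s/z)=A^*A+(s-1)-zA^*-sz^{-1}A ,
\]
and let $r<n$ be its generic rank. The generic kernel extends to a subbundle
$\mathcal N\subset\cO^n$ over $\BP^1$, which splits as
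$\bigoplus_{i=1}^{n-r}\cO(-d_i)$. In other words, it is spanned by polynomial
vectors of degrees $d_1,\dots,d_{n-r}$ which are linearly independent at each
$z\in\BC$. A constant kernel vector $v$ would satisfy $Av=0$ and $(s-1)v=0$.
Hence all $d_i\ge1$. The next bound is a case of the index sum theorem for
matrix polynomials (\cite{DDM}).

\begin{Assertion}\label{index}
The sum $\delta=\sum d_i$ is at most $r$.
\end{Assertion}
\begin{proof}
Since $M(z)^*=M(s/\bar z)$, the left kernel bundle also has degree $-\delta$.
So does its annihilator $\mathcal J\subset\cO^n$, which has rank $r$. The
quadratic matrix polynomial $zM(z)$ induces a generically invertible map
$\cO^n/\mathcal N\to\mathcal J\otimes\cO(2)$. Comparing degrees, we get
$\delta\le2r-\delta$.
\end{proof}

As $n\le4$, either $n-r=1$ and $d_1\le3$, or $n-r=2$ and $d_1=d_2=1$. Let
$v=\sum_{j=0}^3v_jz^j$ be any polynomial kernel vector of degree at most $3$,
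and put $u=(A-z)v=\sum u_jz^j$. Then $(A^*-s/z)u=v$, so
\begin{equation}\label{recursion}
Av_j=v_{j-1}+u_j,\qquad A^*u_j=v_j+su_{j+1}\qquad(j\in\mathbb Z).
\end{equation}
In particular $u_0=0$, $u_1=-v_0/s$ and $u_4=-v_3$. Put
$c_j=\ip{v_j}{u_{j+1}}$. Computing $\ip{Av_j}{u_j}$ in two ways gives
$c_{j-1}+\|u_j\|^2=\|v_j\|^2+sc_j$. Using this for $j=1$ and $j=3$, we obtain
\begin{align*}
c_0&=-s^{-1}\|v_0\|^2,& sc_1&=-(s-1)s^{-2}\|v_0\|^2-\|v_1\|^2,\\
c_3&=-\|v_3\|^2,& c_2&=-(s-1)\|v_3\|^2-\|u_3\|^2 .
\end{align*}

If $n-r=1$, take for $v$ the generator of the kernel, so that $v_0\ne0$. By
(\ref{critical}), the trigonometric polynomial $z\ip vu$ vanishes at almost all
points of $K$, hence on the whole circle $|z|^2=s$. But its mean value is
$\sum_j s^{j+1}c_j<0$.

If $n-r=2$, take $a\in K$ where $M(a)$ has rank $r$. The vector in
(\ref{critical}) is then the value at $a$ of a kernel vector $v=v_0+zv_1$. By
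(\ref{recursion}) we have $u_2=-v_1$, $Av_0=0$ and $A^*u_1=(1-s)v_1$. The last
two equalities give $\ip{v_0}{v_1}=0$. Thus
\[
a\ip{v(a)}{u(a)}=-\|v_0\|^2-s^2\|v_1\|^2\ne0 .
\]
In both subcases we have a contradiction.
\end{proof}

\subsection{A matrix of size five}
\begin{Theorem}\label{five}
Let $A=A_1\oplus A_2$, where
\[
A_1=\begin{pmatrix}0&3\\0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&2&-2\sqrt5\\0&0&\sqrt5\\0&0&4\end{pmatrix}.
\]
Then $\Sigma(A)$ contains the arc $\{|z|=2,\ \Re z\ge47/24\}$. For every
$n\ge5$ there is a real $n\times n$ matrix with infinitely many critical points.
\end{Theorem}
\begin{proof}
Let $\sigma_i,M_i,P_i$ belong to $A_i$, with $\eps=1$. Expanding the
determinants, we find
\begin{align*}
P_1(z,\bar z)&=(|z|^2-4)(|z|^2+2),\\
P_2(z,\bar z)&=(|z|^2-4)\bigl(|z|^4+17|z|^2+10-8(|z|^2+2)\Re z\bigr).
\end{align*}
Let $|a|=2$. The leading principal minors of $M_1(a,\bar a)$ are $3,0$, and
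those of $M_2(a,\bar a)$ are $3,5,0$. So both matrices are positive semidefinite
with one-dimensional kernels. Let $v_1,v_2$ be unit vectors in these kernels.

Near $a$, $P_i$ is the product of $\sigma_i^2-1$ and a positive smooth function.
The gradients of $P_1$ and $P_2$ at $a$ are $12a$ and $2(94-48\Re a)a$. If
$\Re a\ge47/24$, it follows that $\ip{(A_i-a)v_i}{v_i}=t_ia$ with $t_1<0\le t_2$.
After normalization, $\sqrt{t_2}\,v_1\oplus\sqrt{-t_1}\,v_2$ satisfies
(\ref{critical}). For $n>5$, take $A\oplus10I_{n-5}$.
\end{proof}

\section{Realization problem for admissible curves}
In Theorem \ref{five} the smallest singular value is double along the critical
arc. We now show that this is not needed, and that admissibility is the only
restriction on the curve.

\begin{Theorem}\label{main}
For a regular algebraic curve $K$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $K$ is admissible.
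\item[(b)] $K\subset\Sigma(A)$ for some square matrix $A$.
\item[(c)] For every sufficiently small $\eps>0$ there is a square matrix $A$
such that $K\subset\Sigma(A)$ and, for each $a\in K$, the smallest singular value
of $A-a$ is simple and equal to $\eps$.
\end{enumerate}
\end{Theorem}

Clearly (c) implies (b), and (b) implies (a) by Lemma \ref{square}. In the rest
of this section we assume (a) and prove (c). We first construct the singular
vectors, as meromorphic functions on the complex curve $Q=0$, and then fit a
matrix to them. Building matrices from function spaces on a curve goes back to
the theory of determinantal representations (see \cite{Vi}). Here we need a
matrix of the special form $M(z,w)$, with orthogonal left and right singular
vectors, and we must keep all other singular values above $\eps$.

\subsection{Function spaces on the complex curve}
Let $C$ be the normalization of the closure of $\{Q=0\}$ in $\BP^1\times\BP^1$,
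and let $g_C$ be its genus. The coordinates $z,w$ are meromorphic functions of
degree $k$ on $C$. By (i), their polar divisors $D_z,D_w$ have disjoint supports.

For $a\in K$, let $p_a\in C$ be the unique point over $(a,\bar a)$. Both $z$ and
$w$ are local coordinates at $p_a$. Write the zero divisors of $z-a$ and
$w-\bar a$ as
\[
Z_a=p_a+Z_a^\circ,\qquad W_a=p_a+W_a^\circ .
\]
By (i), they do not meet $D_z+D_w$. By (ii), we have $\bar w\notin K$ on
$Z_a^\circ$ and $z\notin K$ on $W_a^\circ$. The set
$K'=\bigcup_{a\in K}z(W^\circ_a)$ consists of the roots of the polynomials
$Q(z,\bar a)/(z-a)$, all of which have degree $k-1$. So it is compact, and it is
disjoint from $K$.

For an effective divisor $D$, let $\cO_D$ be the space of germs of holomorphic
functions along its support, modulo those which vanish on $D$. Its dimension is
$\deg D$. The spaces $\cO_{Z^\circ_a}$ form a continuous vector bundle over $K$,
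and so do the spaces $\cO_{W^\circ_a}$. We write $L(D)$ for the Riemann--Roch
space of a divisor $D$. Given two finite families $\mathcal F,\mathcal G$ of
functions and a linear functional $\xi$, put
\[
\Theta_{\mathcal F,\mathcal G}(\xi)=\sum_{g\in\mathcal G}|\xi(g)|^2-\sum_{f\in\mathcal F}|\xi(f)|^2 .
\]
We consider the condition
\begin{itemize}
\item[$(*)$] for every $a\in K$, the form $\Theta_{\mathcal F,\mathcal G}$ is
positive definite on the dual of $\cO_{Z^\circ_a}$ and negative definite on the
dual of $\cO_{W_a^\circ}$.
\end{itemize}
It is empty if $k=1$.

\begin{Lemma}\label{runge}
There are finite families $\mathcal F_0,\mathcal G_0$ of meromorphic functions
on $C$, with no pole on any $Z_a$ or $W_a$, which satisfy $(*)$.
\end{Lemma}
\begin{proof}
Let $\mathcal F_0$ be a basis of $L(mD_z)$, where $mk\ge2g_C+k$. By the
Riemann--Roch theorem it spans each $\cO_{Z_a^\circ}$ and $\cO_{W^\circ_a}$. So
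$\sum_{f\in\mathcal F_0}|\xi(f)|^2$ is the square of a norm on their duals.

By Runge's theorem there is a rational function $\varphi(z)$, with no pole on
$K\cup K'$, such that $|\varphi|>1$ on $K$ and $|\varphi|<1$ on $K'$.
Multiplication by $\varphi(z)$ on $\cO_{Z^\circ_a}$ is multiplication by the
scalar $\varphi(a)$. On $\cO_{W^\circ_a}$ it has spectral radius less than $1$.
As $K$ is compact, some power $\varphi^l$ acts on the dual of $\cO_{W_a^\circ}$
with norm less than $1$ for all $a\in K$. Take
$\mathcal G_0=\varphi(z)^l\mathcal F_0$.
\end{proof}

Choose an effective divisor $E$, disjoint from all $Z_a$ and $W_a$, and put
\[
L_{i,j}=L(E-iD_z-jD_w),\qquad 0\le i,j\le3 .
\]
We take $E$ so large that $\mathcal F_0,\mathcal G_0\subset L_{3,3}$ and
$\deg E\ge2g_C+7k$. Then $\dim L_{i,j}=\dim L_{0,0}-k(i+j)$. We shall use the
following facts, and those obtained by exchanging $z$ and $w$.
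\begin{enumerate}
\item[(R1)] $L_{i',j}+L_{i,j'}=L_{i,j}$ for $i\le i'$ and $j\le j'$.
\item[(R2)] $wL_{i,j+1}+L_{i,j+1}=L_{i,j}$ for $j\le1$.
\item[(R3)] For $a\in K$, the restriction $L_{1,0}\to\cO_{Z_a}$ has kernel
$(z-a)L_{2,0}$, and it maps $L_{3,3}$ onto $\cO_{Z_a}$.
\end{enumerate}
Indeed, (R1) follows by counting dimensions, since the two summands intersect
in $L_{i',j'}$. For (R2), multiplication by $w$ induces an injection
$L_{i,j+1}/L_{i,j+2}\to L_{i,j}/L_{i,j+1}$ between spaces of dimension $k$. For
(R3), use that the divisor of $z-a$ is $Z_a-D_z$, and the Riemann--Roch theorem.

\subsection{Construction of the singular vectors}
We work with weights which remain meaningful at $\eps=0$. On an orthogonal sum
$\cH=\cH_1\oplus\cH_2$ of coordinate spaces put
\[
X_\eps=\diag(\eps^2I,I),\qquad Y_\eps=\diag(I,\eps^2I).
\]
Our aim is to solve
\begin{equation}\label{system}
B\bv=z\bv+X_\eps\bu,\qquad B^*\bu=w\bu+Y_\eps\bv
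\end{equation}
with a constant matrix $B$ and $\cH$-valued meromorphic functions
$\bv=(\bv_1,\bv_2)$ and $\bu=(\bu_1,\bu_2)$ on $C$. In identities on $C\times C$,
a prime marks the value at the second point. Put
$\kappa=(z-\bar w')(\bar z'-w)$. We write $[\bx]$ for the linear span of the
coordinate functions of a vector valued function $\bx$.

\begin{Lemma}\label{vectors}
There are finite families $\mathcal F\subset L_{3,1}$ and
$\mathcal G\subset L_{1,3}$ satisfying $(*)$, and functions $\bv,\bu$ depending
continuously on $\eps\ge0$, with the following properties. For all $c\in\BC$,
\begin{equation}\label{spans}
\begin{aligned}
{}[\bv_1]&=L_{2,0},&\quad [\bu_1]&=[(w-c)\bu_1+\bv_1]=L_{2,1},\\
[\bu_2]&=L_{0,2},&\quad [\bv_2]&=[(z-c)\bv_2+\bu_2]=L_{1,2}.
\end{aligned}
\end{equation}
With $F=\sum_{f\in\mathcal F}f\bar f'$ and $G=\sum_{g\in\mathcal G}g\bar g'$, we
have
\begin{align}
\ip{\bv}{\bu'}&=(\bar z'-w)(F-G),\label{orth}\\
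\ip{Y_\eps\bv}{\bv'}-\ip{X_\eps\bu}{\bu'}&=\kappa\,(F-G).\label{norms}
\end{align}
\end{Lemma}
\begin{proof}
For $f\in L_{2,1}$, consider the pairs of functions $\alpha_f=(wf,-f)$ and
$\beta_f=(f,0)$. Let $\mathcal E$ be the space which they span. For
$h\in L_{2,2}$ it contains $(h,0)=\beta_h$ and $(0,h)=\beta_{wh}-\alpha_h$. Fix
a basis $\{h_i\}$ of $L_{2,2}$. Define Hermitian forms on the dual
$\mathcal E^*$ by
\begin{align*}
J(\xi)&=\sum_i\bigl(|\xi(h_i,0)|^2+|\xi(0,h_i)|^2\bigr),\\
H_f(\xi)&=|\xi(\alpha_f)|^2+|\xi(\beta_{zf})|^2
-2\Re\bigl(\xi(\beta_f)\overline{\xi(\alpha_{zf})}\bigr),\qquad f\in L_{3,1}.
\end{align*}
We make a sum of these forms positive definite by using the following
elementary fact twice. If a Hermitian form is positive definite on the null
space of a positive semidefinite form, then adding a large multiple of the
latter makes it positive definite.

Let $\mathcal Z$ be the null space of $J$. It is defined by $\xi(\beta_h)=0$ and
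$\xi(\alpha_h)=\xi(\beta_{wh})$ for $h\in L_{2,2}$. On $\mathcal Z$ we have
$H_f(\xi)=|\xi(\beta_{wf})|^2$ for $f\in L_{3,2}$, and in particular $H_f=0$ for
$f\in L_{3,3}$. Suppose that $\xi\in\mathcal Z$ annihilates $\beta_{wf}$ for all
$f\in L_{3,2}$. By (R1) and (R2),
\[
wL_{3,2}+L_{2,2}=L_{3,1}+L_{2,2}=L_{2,1}.
\]
So $\xi$ annihilates every $\beta_f$, and also $\alpha_h$ for $h\in L_{2,2}$.
Then $H_f(\xi)=|\xi(\alpha_f)|^2$ for $f\in L_{3,1}$, and these numbers all
vanish only if $\xi=0$. Thus, if $\mathcal F$ consists of a basis of $L_{3,1}$
and a large multiple of a basis of $L_{3,2}$, then $\sum_{f\in\mathcal F}H_f$ is
positive definite on $\mathcal Z$.

Choose $\mathcal G\subset L_{1,3}$ in the same way, with $z$ and $w$ exchanged.
Next adjoin $\tau\mathcal F_0$ to $\mathcal F$ and $\tau\mathcal G_0$ to
$\mathcal G$. This does not change the sums of forms on the null spaces, and for
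large $\tau$ it gives $(*)$, by Lemma \ref{runge} and compactness. Finally, for
a large fixed $t$ and all $\eps\ge0$, the form
\[
H(\xi)=\sum_{f\in\mathcal F}\bigl(H_f(\xi)+\eps^2|\xi(\beta_f)|^2\bigr)+tJ(\xi)
\]
is positive definite on $\mathcal E^*$, and so is its counterpart for
$\mathcal G$.

Write $H(\xi)=\sum_l|\xi(e_l)|^2$, where $\{e_l\}$ is a basis of $\mathcal E$
depending continuously on $\eps$. Let the coordinates of $\bv_1$ and $\bu_1$ be
the first and the second entries of the pairs $e_l$. The pair
$(v,u)=\alpha_f+\beta_g$ has $v=wf+g$, $u=-f$ and $(w-c)u+v=cf+g$. Together with
(R2), this gives the first line of (\ref{spans}).

Now polarize $H$ and insert the functionals which evaluate the first or the
second entry at a point. With $N=t\sum_ih_i\bar h_i'$, we get
\[
\ip{\bv_1}{\bv_1'}=(\kappa+\eps^2)F+N,\quad
\ip{\bv_1}{\bu_1'}=(\bar z'-w)F,\quad
\ip{\bu_1}{\bu_1'}=F+N .
\]
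The symmetric construction gives $\bu_2,\bv_2$ with the second line of
(\ref{spans}) and
\[
\ip{\bu_2}{\bu_2'}=(\kappa+\eps^2)G+N,\quad
\ip{\bv_2}{\bu_2'}=(w-\bar z')G,\quad
\ip{\bv_2}{\bv_2'}=G+N .
\]
These six identities imply (\ref{orth}) and (\ref{norms}).
\end{proof}

\begin{Lemma}\label{linear}
Let $\bx,\tilde\bx,\by,\tilde\by$ be meromorphic functions on $C$ with values in
$\BC^m$. Assume that $[\tilde\bx]\subset[\bx]$, $[\tilde\by]\subset[\by]$ and
$\ip{\tilde\bx}{\by'}=\ip{\bx}{\tilde\by'}$. Then the matrices $B$ with
$B\bx=\tilde\bx$ and $B^*\by=\tilde\by$ form a non-empty complex affine space.
Its direction is spanned by the matrices $yx^*$, where $x$ is orthogonal to all
values of $\bx$ and $y$ to all values of $\by$. If the data depend continuously
on $\eps\ge0$, with $[\bx]$ and $[\by]$ fixed, then each solution for $\eps=0$
extends to a continuous family of solutions.
\end{Lemma}
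\begin{proof}
In bases of $[\bx]$ and $[\by]$, the four functions are given by coefficient
matrices $V,\tilde V,U,\tilde U$, where $V$ and $U$ are injective and
$U^*\tilde V=\tilde U^*V$. The equations are $BV=\tilde V$ and $U^*B=\tilde U^*$.
Put $V^+=(V^*V)^{-1}V^*$ and $U^+=(U^*U)^{-1}U^*$. The general solution is
\[
B=\tilde VV^++(\tilde UU^+)^*(I-VV^+)+(I-UU^+)\,\Omega\,(I-VV^+)
\]
with an arbitrary matrix $\Omega$. All claims follow from this formula.
\end{proof}

By (\ref{spans}) and (R1), we have $[\bv]=L_{1,0}\supset[z\bv+X_\eps\bu]$ and
$[\bu]=L_{0,1}\supset[w\bu+Y_\eps\bv]$. By (\ref{orth}) and (\ref{norms}),
\begin{equation}\label{compatible}
\ip{z\bv+X_\eps\bu}{\bu'}=\ip{\bv}{w'\bu'+Y_\eps\bv'} .
\end{equation}
Thus Lemma \ref{linear} applies to the system (\ref{system}).

\subsection{Control of the other singular values}
In this subsection $\eps=0$. Then $Y_0=\pi_1$ and $X_0=\pi_2$ are the orthogonal
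projections onto $\cH_1$ and $\cH_2$. Let $\mathcal A$ be the affine space of
solutions of (\ref{system}). We say that $B\in\mathcal A$ is \emph{good at}
$a\in K$ if $B-a$ is invertible and the second largest singular value of
$\pi_1(B-a)^{-1}\pi_2$ is less than $1$. This is an open condition on $(a,B)$.

\begin{Lemma}\label{good}
For each $a\in K$, the set of matrices which are good at $a$ is non-empty and
path connected.
\end{Lemma}
We use Parrott's theorem \cite{Pa} in the following form. Given a linear map
$T_0$ between finite dimensional Hilbert spaces, a subspace $\mathcal U$ of its
source and a subspace $\mathcal V$ of its target, there is a linear map $T$ with
\[
T|_{\mathcal U}=T_0|_{\mathcal U},\qquad T^*|_{\mathcal V}=T_0^*|_{\mathcal V},\qquad
\|T\|=\max\bigl(\|T_0|_{\mathcal U}\|,\|T_0^*|_{\mathcal V}\|\bigr).
\]
\begin{proof}[Proof of Lemma \ref{good}]
Put $\bx=(z-a)\bv+\pi_2\bu$ and $\by=(w-\bar a)\bu+\pi_1\bv$. By (\ref{spans})
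and (R3),
\[
[\bx]=(z-a)L_{2,0}+L_{1,2}=L_{1,0}=[\bv],
\]
and likewise $[\by]=[\bu]$. By (\ref{compatible}), $\ip\bv{\by'}=\ip\bx{\bu'}$.
So the matrices $R$ with $R\bx=\bv$ and $R^*\by=\bu$ form a non-empty complex
affine space $\mathcal R$. The map $B\mapsto(B-a)^{-1}$ is a homeomorphism from
the set of $B\in\mathcal A$ with $B-a$ invertible onto the set of invertible
elements of $\mathcal R$.

Let $\cS_\bx,\cS_\by\subset\cH$ be the spans of the values of $\bx$ and $\by$.
Then $\cS_\bx=\{\xi(\bx)\mid\xi\in L_{1,0}^*\}$, where $\xi$ is applied to each
coordinate, and $R\,\xi(\bx)=\xi(\bv)$. As $[\bv]=L_{1,0}$, every
$R\in\mathcal R$ is injective on $\cS_\bx$. Similarly $R^*$ is injective on
$\cS_\by$.

\smallskip
Step 1. \emph{$\mathcal R$ contains an invertible matrix.} Suppose that
$R\in\mathcal R$ is singular. Take non-zero vectors $x_0\in\ker R$ and
$y_0\in\ker R^*$, and let $x,y$ be their projections to $\cS_\bx^\perp$ and
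$\cS_\by^\perp$. These are not zero, so $\ip x{x_0}\ne0$ and $\ip y{y_0}\ne0$.
Hence $x$ is not in the range of $R^*$ and $y$ is not in the range of $R$. Thus
$R+yx^*\in\mathcal R$ has larger rank than $R$, and we can repeat the argument.

\smallskip
For $R\in\mathcal R$, let $T(R):\cH_2\to\cH_1$ be the restriction of $\pi_1R$.
The vectors $u_a=\bu_2(p_a)$ and $v_a=\bv_1(p_a)$ are non-zero, by (\ref{spans})
and (R3). Evaluation at $p_a$ gives $T(R)u_a=v_a$ and $T(R)^*v_a=u_a$. So $T(R)$
is the orthogonal sum of an isometry $\BC u_a\to\BC v_a$ and a map $T^\perp(R)$
between the orthogonal complements. The singular value condition in the
definition of a good matrix is $\|T^\perp(R)\|<1$.

\smallskip
Step 2. \emph{$\|T^\perp(R)\|<1$ for some $R\in\mathcal R$.} Fix
$R_0\in\mathcal R$ and put $T_0=T(R_0)$. A vector $\xi(\bx)$ lies in $\cH_2$
exactly when $\xi$ annihilates $[(z-a)\bv_1]=(z-a)L_{2,0}$. By (R3), such a $\xi$
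is a functional on $\cO_{Z_a}$. Then $\xi(\bx)=\xi(\bu_2)$ and
$T_0\,\xi(\bu_2)=\xi(\bv_1)$. In $\cO_{Z_a}$ we have $z=a$, which turns $\kappa$
into $(w-\bar a)\overline{(w'-\bar a)}$. Applying $\xi$ and its conjugate to the
two variables in (\ref{norms}), we get
\[
\|\xi(\bu_2)\|^2-\|\xi(\bv_1)\|^2=\Theta_{\mathcal F,\mathcal G}(\xi^\circ),
\qquad \xi^\circ(f)=\xi\bigl((w-\bar a)f\bigr).
\]
The function $w-\bar a$ vanishes at the simple point $p_a$ of $Z_a$ and is
invertible on $Z_a^\circ$. So $\xi^\circ$ is a functional on $\cO_{Z^\circ_a}$,
and it is zero only if $\xi$ is a multiple of the evaluation at $p_a$. By $(*)$,
\[
\|T_0x\|<\|x\|\quad\text{for }x\in(\cS_\bx\cap\cH_2)\setminus\BC u_a .
\]
The same computation on $W_a$, with the other half of $(*)$, gives
\[
\|T_0^*y\|<\|y\|\quad\text{for }y\in(\cS_\by\cap\cH_1)\setminus\BC v_a .
\]

Apply Parrott's theorem on the orthogonal complements of $u_a$ and $v_a$, and
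add back the isometry $\BC u_a\to\BC v_a$. We obtain $T:\cH_2\to\cH_1$ which has
norm less than $1$ on the complement of $u_a$, with $T=T_0$ on
$\cS_\bx\cap\cH_2$ and $T^*=T_0^*$ on $\cS_\by\cap\cH_1$. The orthogonal
complement of $\cS_\bx\cap\cH_2$ in $\cH_2$ is $\pi_2(\cS_\bx^\perp)$, and that
of $\cS_\by\cap\cH_1$ in $\cH_1$ is $\pi_1(\cS_\by^\perp)$. Hence
\[
T-T_0=\sum_i(\pi_1y_i)(\pi_2x_i)^*,\qquad x_i\in\cS_\bx^\perp,\quad y_i\in\cS_\by^\perp .
\]
The matrix $R=R_0+\sum_iy_ix_i^*$ belongs to $\mathcal R$ and satisfies $T(R)=T$.

\smallskip
Thus $\{\|T^\perp(R)\|<1\}$ is a non-empty open convex subset of $\mathcal R$. By
Step 1, the singular matrices form a proper complex algebraic subset of
$\mathcal R$. Removing them leaves a non-empty path connected set.
\end{proof}

\begin{Lemma}\label{section}
There are $B_0\in\mathcal A$, points $\mu_1,\dots,\mu_m\in\BC\setminus K$, vectors
$x_i$ orthogonal to all values of $\bv$ and vectors $y_i$ orthogonal to all
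values of $\bu$, such that
\[
B(a)=B_0+\sum_{i=1}^m\frac{y_ix_i^*}{a-\mu_i}
\]
is good at $a$ for every $a\in K$.
\end{Lemma}
\begin{proof}
By Lemma \ref{good} and openness, we can divide $K$ into finitely many closed
arcs, on each of which one constant matrix is good. At a dividing point $a$, join
the two matrices by a path of matrices which are good at $a$. The path is
compact, so all its matrices are good on a short arc around $a$. Running through
the path along this arc, we get a continuous map $B:K\to\mathcal A$ with $B(a)$
good at $a$.

The set $K$ has area zero. By the Hartogs--Rosenthal theorem (\cite{Ga}), the
functions $1/(a-\mu)$ with $\mu\notin K$ span a dense subspace of the continuous
functions on $K$. Fix $B_0\in\mathcal A$. Expand $B(a)-B_0$ in a basis of the
direction of $\mathcal A$ consisting of matrices $yx^*$ as in
Lemma \ref{linear}, and approximate each coefficient. A close enough
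approximation is still good at every point.
\end{proof}

\subsection{Existence of the matrix}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\cH_3=\BC^m$. On $\cH\oplus\cH_3$ consider the usual state space realization
of the function in Lemma \ref{section},
\[
\hat B_0=\begin{pmatrix}B_0&(y_1,\dots,y_m)\\(x_1,\dots,x_m)^*&\diag(\mu_1,\dots,\mu_m)\end{pmatrix}.
\]
For $a\in K$, the Schur complement of the lower right block of $\hat B_0-a$ is
$B(a)-a$. So $\hat B_0-a$ is invertible, and the upper left block of its inverse
is $(B(a)-a)^{-1}$.

For $\eps\ge0$, extend $\bv$ and $\bu$ by zero in $\cH_3$ and extend the weights
by
\[
X_\eps=\diag(\eps^2I,I,\eps I),\qquad Y_\eps=\diag(I,\eps^2I,\eps I).
\]
Lemma \ref{linear} still applies to (\ref{system}). By the choice of $x_i$ and
$y_i$, the matrix $\hat B_0$ is a solution for $\eps=0$. Let $\hat B_\eps$ be a
continuous family of solutions which extends it. As $\eps\to0$, the matrices
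\[
T_\eps(a)=Y_\eps^{1/2}(\hat B_\eps-a)^{-1}X_\eps^{1/2}
\]
converge uniformly on $K$ to $\pi_1(B(a)-a)^{-1}\pi_2\oplus0$. Hence, for small
$\eps$, the second largest singular value of $T_\eps(a)$ is less than $1$ for all
$a\in K$.

Fix such an $\eps>0$ and put $\Gamma=\diag(\eps^{1/2}I,\eps^{-1/2}I,I)$, so that
$X_\eps=\eps\Gamma^2$ and $Y_\eps=\eps\Gamma^{-2}$. Define
\[
A=\Gamma^{-1}\hat B_\eps\Gamma,\qquad v=\Gamma^{-1}\bv(p_a),\qquad u=\Gamma\bu(p_a).
\]
The vector $v$ is not zero. At $p_a$ we have $(z,w)=(a,\bar a)$, so
(\ref{system}) and (\ref{orth}) give
\[
(A-a)v=\eps u,\qquad (A-a)^*u=\eps v,\qquad \ip vu=0 .
\]
In particular $\eps$ is a singular value of $A-a$. Since
$\eps(A-a)^{-1}=T_\eps(a)$, it is simple and all other singular values are
larger. Thus $\sigma(a)=\eps$, and $v/\|v\|$ satisfies (\ref{critical}). This
proves (c).
\end{proof}

\section{Closed critical curves}
In this section we apply Theorem \ref{main} to Jordan curves.

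\begin{Lemma}\label{dense}
Let $\gamma\subset\BC$ be a Jordan curve. Every neighborhood $U$ of $\gamma$
contains an admissible Jordan curve which surrounds $\gamma$.
\end{Lemma}
\begin{proof}
Let $D$ be the closed region bounded by $\gamma$. By Hilbert's lemniscate theorem
(\cite{Ra}), there is a non-constant polynomial $f$ with $|f|<1$ on $D$ and
$\{|f|\le1\}$ contained in the interior of $D\cup U$. After a slight scaling,
$1$ is a regular value of $|f|$. The component of $\{|f|<1\}$ containing $D$ is
then bounded by a smooth Jordan curve in $U$.

Take $c\in D$ and put $r(z)=\bigl(1/f(z),\,\delta/(z-c)\bigr)$. For small
$\delta>0$, the set $\{\|r\|=1\}$ has a component $K\subset U$ which is an
analytic Jordan curve surrounding $\gamma$, and the gradient of $\|r\|^2$ does
not vanish on $K$. Consider the Hermitian polynomial
\[
Q_0(z,w)=f(z)(z-c)\,\overline{f(\bar w)}\,(w-\bar c)\,\bigl(1-\ip{r(z)}{r(\bar w)}\bigr).
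\]
It is fully circular, and $\chi_{Q_0}$ is a non-zero multiple of $f(z)(z-c)$,
which has no zero on $K$. For $a,b\in K$, both $r(a)$ and $r(b)$ are unit
vectors. So $Q_0(a,\bar b)=0$ implies $r(a)=r(b)$, and hence $a=b$. The
irreducible factor of $Q_0$ which vanishes on $K$ can be taken Hermitian, and it
inherits all these properties.
\end{proof}

\begin{Theorem}
Let $\gamma$ be a Jordan curve and let $U$ be a neighborhood of $\gamma$. There
are a matrix $A$, a number $\eps>0$ and an analytic Jordan curve $K\subset U$
surrounding $\gamma$ with the following properties.
\begin{enumerate}
\item The function $\|(A-z)^{-1}\|$ is real analytic near $K$, and every point
of $K$ is a local minimum with value $1/\eps$.
\item Two different components of the pseudospectrum $\{\sigma<\eps\}$ contain
the whole curve $K$ in their boundaries.
\end{enumerate}
Properties (1) and (2) can be achieved for any prescribed admissible Jordan curve
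$K$, for example a circle.
\end{Theorem}
\begin{proof}
By Lemma \ref{dense}, it is enough to prove the last statement. Take $A$ as in
Theorem \ref{main}(c). Since the smallest singular value is simple on $K$,
$\sigma$ is real analytic near $K$. Its gradient vanishes along $K$, so the
Hessian of $\sigma^2$ annihilates the tangent direction. By Lemma \ref{laplace},
the second derivative in the normal direction is negative. Hence $\sigma<\eps$
in a tubular neighborhood of $K$, except on $K$ itself. This proves (1). Each of
the two sides of the neighborhood lies in a component of $\{\sigma<\eps\}$.
These components are different, because $K$ separates the plane and does not
meet $\{\sigma<\eps\}$. This proves (2).
\end{proof}

\end{document}
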